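\documentclass{article}
\usepackage{amsmath, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\def\m{{\bf m}}
\def\one{{\bf 1}}

\begin{document}

\title{The price of colour blindness against arbitrary alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the colour blind problem one observes $n$ pairs, each with one member from $P_1$ and one from $P_2$, without being told which is which. We determine what this costs in testing $P_1=P_2$ against an arbitrary class of alternatives. The colour blind observer is as powerful as one who sees the colours of $m$ single observations through a noisy channel $W$ of his choice, but has to divide his significance level by $\exp\{m^2I(W)/4n\}$, where $I(W)$ is an explicit functional. The comparison is non-asymptotic, and the alternatives need not be smooth, parametric or local. Its constant is exact when the alternatives share a pooled distribution, or when enough unpaired, uncoloured observations are at hand. In all other cases it determines the required sample size up to a constant factor.
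\end{abstract}

\noindent {\em AMS classification}: Primary 62G10; Secondary 62B15, 62C20

\noindent {\em Keywords:} Colour blind problem, comparison of experiments, minimax test, permutation test, unordered pairs.

\section{Introduction}
\label{introduction}
Suppose that balls arrive in $n$ independent pairs. Each pair holds a green ball, whose diameter has distribution $P_1$, and a blue ball, whose diameter is independent and has distribution $P_2$. An observer can measure the diameters but cannot tell the colours. He wishes to test
$$H_0:\ P_1=P_2,$$
with the common distribution left unspecified. Measurements on homologous chromosomes and on blinded treatments are of this kind.

How much does he lose, compared with an observer who can see the colours?

For one direction of departure from $H_0$ the answer is known: the detectable distance grows from $n^{-1/2}$ to $n^{-1/4}$. A nonparametric test, however, has to work against a whole class of alternatives, and then the loss depends on the class. We show that one law covers every class. Call $\log(1/\alpha)$ the evidence in an experiment if $\alpha$ is the smallest level at which a given power can be attained. Informally,
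\begin{equation}\label{law}
\mbox{evidence in $n$ pairs}=\sup_{m,W}\Big\{\mbox{evidence in $m$ balls seen through $W$}-\frac{m^2I(W)}{4n}\Big\}.
\end{equation}
Here $W$ is a noisy channel for the colour of a single ball, and $I(W)$ is defined in \eqref{IW}. The right side involves no pairs; it refers to an ordinary two-sample problem with noisy labels. The precise statement is Theorem \ref{main}. It implies, for instance, that colour blindness can at worst square the required sample size, up to an absolute constant, whatever the alternatives are.

Normal models for unordered pairs were treated in \cite{Hin73} and, more recently, in \cite{CLQY21}. A locally most powerful rank test and the rate $n^{-1/4}$ were obtained in \cite{ParKhm82} for parametric families. Lehmann alternatives were considered in \cite{DaPh88} and exponential tilts in \cite{LiQ11}. Our starting point is the work of Dumitrescu and Khmaladze \cite{DK19}, who asked what colour blindness costs in power, constructed a distribution free empirical process, and found the optimal linear statistic against a given local alternative. Estimation of the two distributions is studied in \cite{DH21}. These papers do not determine the best power against a general class.

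Formulae of the type \eqref{law} are known in statistical physics as replica symmetric formulae. The closest result is that of \cite{CKPZ18}, see also \cite{DM24}. It covers the disassortative block model, which is essentially our problem on a finite set with independent random signs as the alternative. Gaussian versions with product priors appear in \cite{LM19, EK18}, and dependent priors are allowed in \cite{CMX22} under convergence and concentration assumptions. These formulae hold up to an error that is small compared with the dimension. We need an additive error of order one, for a prior with no structure at all, and with the pooled distribution unknown.

Our lower bound on the colour blind power adapts the interpolation method of \cite{GT02, FL03}, in the form used for inference in \cite{Mon05, KXZ16, CKPZ18}. The upper bound is the main part of the paper. It borrows the idea of revealing a few colours to reduce posterior covariances from \cite{Mon08, CKPZ18}, and the idea of arguing at a maximiser from the Hamilton--Jacobi approach of \cite{CMX22, DM24}. Here the maximiser is random, and the argument is carried out on each realisation of the data.

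\vskip 0.3cm

Section \ref{justify} explains where \eqref{law} comes from, and Section \ref{experiments} states the theorem. Its two halves are proved in Sections \ref{lower} and \ref{upper}. Section \ref{consequences} contains consequences for sample sizes and optimal levels, with examples.

\section{What a partner reveals}
\label{justify}
The diameters may take values in any measurable space. For an alternative $\theta=(P_1,P_2)$ write
$$Q=\frac{P_1+P_2}{2},\qquad dP_1=(1+h)\,dQ,\qquad dP_2=(1-h)\,dQ,$$
so that $|h|\le1$ and $\int h\,dQ=0$. A pair listed in random order has density $1-h(z)h(z')$ with respect to $Q\times Q$. A {\em single ball} has colour $\sigma=\pm1$ with equal probabilities, and its diameter has density $1+\sigma h$ with respect to $Q$. Put
$$\chi(w)=(1+w)\log(1+w)-w=\sum_{i\ge2}\frac{(-w)^i}{i(i-1)},\qquad |w|\le1 .$$

\begin{definition}
A pair of {\em glasses} is a probability distribution $W$ on $[-1,1]$ with mean zero. Seen through $W$, a ball of colour $\sigma$ shows a {\em shade} $u$ with distribution $(1+\sigma u)W(du)$. With $w_i=\int u^i\,dW$, let
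\begin{equation}\label{IW}
I(W)=\iint\chi(-uu')\,dW(u)\,dW(u')=\sum_{i\ge2}\frac{w_i^2}{i(i-1)},\qquad c_n(m,W)=\frac{m^2I(W)}{4n}.
\end{equation}
We call $c_n(m,W)$ the {\em price} of seeing $m$ balls through $W$.
\end{definition}
Any noisy report of the colour can be reduced to this form by taking $u$ to be the posterior mean of $\sigma$. The diameter and shade of a single ball have density $1+uh(z)$ with respect to $Q\times W$. The quantity $I(W)\le 1$ is the mutual information between the two shades in a pair. The glasses with $u=\pm1$ show the true colours, and for them $I(W)=\log2$.

The following argument is only a heuristic. Suppose that, given the data so far, $h(z)$ has posterior mean $f(z)$, and the values of $h$ at different points are nearly uncorrelated. A new pair multiplies the likelihood ratio by about $1-f(z)f(z')$. So the partner $z'$ acts as a shade $-f(z')$ for the ball $z$. With $R_i=\int f^i\,dQ$, the expected gains in evidence from a pair and from a shaded ball are
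$$\sum_{i\ge2}\frac{R_i^2}{i(i-1)}\qquad\mbox{and}\qquad\sum_{i\ge2}\frac{(-1)^iw_iR_i}{i(i-1)}.$$
By completing the square, $n$ times the first is at least $m$ times the second minus $c_n(m,W)$. Equality holds when $m=2n$ and $W$ is the distribution of $-f$. This suggests \eqref{law}.

\section{The two experiments. The main theorem}
\label{experiments}
Let $\pi$ be a prior on finitely many alternatives. No bound below depends on their number, and we pass to classes in Section \ref{consequences}. The size of a test is the supremum of its rejection probability over all of $H_0$. Tests may be randomised, and sample sizes are rounded down.

\begin{definition}
Let $B_\pi(n,N,\alpha)$ be the largest $\pi$-average power of tests of size at most $\alpha$ based on $n$ unordered pairs and the diameters of $N$ further single balls.
\end{definition}

The second observer has no pairs. He may run several tests, each with its own glasses, under a Bonferroni rule with a surcharge.

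\begin{definition}
Let $Z=(Z_1,\dots,Z_N)$ be the diameters of $N$ single balls. A {\em tinted procedure} is a countable list $(m_j,W_j,\varphi_j)$, where $m_j\le N/4$ and $\varphi_j$ is a test based on $Z$ and on the shades of the first $m_j$ balls seen through $W_j$. If $\alpha_j$ is the size of $\varphi_j$, the {\em charged level} of the procedure is
$$\sum_j\alpha_j\,e^{c_n(m_j,W_j)}.$$
Its power is the supremum of $\E\,\varphi_J$ over indices $J=J(\theta,Z)$ which are symmetric in $Z_1,\dots,Z_N$, where $\theta\sim\pi$. Let $T_\pi(n,N,\alpha)$ be the largest power at charged level at most $\alpha$.
\end{definition}
The index $J$ only records which test is credited with detecting $\theta$. An observer who runs all the tests has at least this power. A list is needed because different parts of a class may call for different glasses.

\begin{theorem}\label{main}
For every $\eps\in(0,1)$ there is a constant $K$, depending on $\eps$ only, such that for every $\pi$, all $\alpha\in(0,1)$, $n\ge K$ and $N\ge Kn$,
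\begin{eqnarray}
B_\pi\big((1+\eps)n,\,N,\,K\alpha\big)&\ge&T_\pi(n,N,\alpha)-\eps,\label{first}\\
T_\pi\big((1+\eps)n,\,(1+\eps)N,\,K\alpha^{1-\eps}\big)&\ge&B_\pi(n,N,\alpha)-\eps.\label{second}
\end{eqnarray}
The tests giving \eqref{first} keep their level conditionally on the pooled sample.
\end{theorem}
Thus the two observers need the same $n$, up to a factor $1+\eps$, to make both errors small. They also attain the same $\log(1/\alpha)$, up to a factor $1+\eps$ and an additive constant. We make no claim about the computational cost of the tests.

The $N$ uncoloured balls serve only to learn $Q$, as the next statement shows.

\begin{prop}\label{singles}
We always have $B_\pi(n+N,0,\alpha)\ge B_\pi(n,N,\alpha)$. If all alternatives in the support of $\pi$ have the same $Q$, then $B_\pi(n,0,\alpha/\eps)\ge B_\pi(n,N,\alpha)-\eps$.
\end{prop}
{\bf Proof.} A random member of a pair is a single ball, which gives the first claim. For a common $Q$, the likelihood ratio is
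$$\Lambda=\sum_\theta\pi(\theta)\prod_{l\le n}\big(1-h_\theta(z_l)h_\theta(z_l')\big),$$
which involves the pairs only. A test of size $\alpha$ has power at most $P(\Lambda\ge\eps/\alpha)+\eps$. Under any null distribution $Q'$, each factor has mean $1-(\int h_\theta\,dQ')^2\le1$. So the test $\{\Lambda\ge\eps/\alpha\}$ has size at most $\alpha/\eps$. \hfill$\Box$\\

Hence the theorem is exact for pairs alone when $Q$ is common to the alternatives, as in \cite{DK19}. When $Q$ varies, it determines the number of pairs up to a constant factor.

In the proofs $\delta$ is a small number, which is finally taken to be a small multiple of $\eps$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, and $K$ to constants depending only on $\delta$. Both may change from line to line. We write $\pi_Z$ for the posterior given the diameters $Z$ of single balls; it is symmetric in $Z$. We often use the following form of Markov's inequality. If $L=dP/dP_0$, $X\ge0$ and $\E_0X\le1$, then
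\begin{equation}\label{markov}
P(X\ge tL)\le1/t .
\end{equation}

\section{From tinted procedures to colour blind tests}
\label{lower}
We prove \eqref{first} by replacing shaded balls with pairs, one at a time. Power will be measured through the smooth step function $\omega(y)=1/(1+e^{-\delta y})$. Since $|\omega''|\le\delta\omega'$, the ratio $\omega'(y+t)/\omega'(y)$ lies between $e^{-\delta|t|}$ and $e^{\delta|t|}$.

\begin{lemma}\label{taylor}
For all real $y$ and $|w|\le1$,
$$(1+w)\,\omega\big(y+\log(1+w)\big)=\omega(y)+w\,(\omega+\omega')(y)+(1+O(\delta))\,\omega'(y)\chi(w).$$
\end{lemma}
{\bf Proof.} The second derivative of the left side in $w$ is
$$\frac{(\omega'+\omega'')(y+\log(1+w))}{1+w}=\omega'(y)\Big[\frac1{1+w}+\frac{O(\delta)}{(1+w)^{3/2}}\Big].$$
Integrate twice. The first term gives $\chi(w)$, and $(1+w)^{-3/2}$ gives $2(\sqrt{1+w}-1)^2\le 2w^2\le C\chi(w)$. \hfill$\Box$\\

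For numbers $x_i\in[-1,1]$ indexed by a set $U$, let $\bar x$ be their mean and $\overline{x_ix_{i'}}$ the mean over distinct $i,i'\in U$. Then
\begin{equation}\label{distinct}
\bar x^2-\frac1{|U|-1}\le\overline{x_ix_{i'}}\le\bar x^2 .
\end{equation}

\noindent{\bf Proof of \eqref{first}.} Fix a tinted procedure of charged level at most $\alpha$ and an index $J$. Let $\beta=\E\varphi_J$ and $c_j=c_n(m_j,W_j)$. We may assume $\alpha\le\delta$. The likelihood ratio of $m_j$ shades is at most $2^{m_j}$, so the indices with $c_j>m_j$ contribute at most $\alpha$ to $\beta$. We discard them.

{\em The intermediate experiments.} Arrange $N$ balls in $s=\lfloor N/3\rfloor$ slots of two, slot $l$ holding the balls $2l-1$ and $2l$, and keep the other $M\ge N/3$ balls in reserve. Put
$$p=\frac{(1+C_1\delta)n}{s},\qquad\rho_j=\frac{(1+\delta)m_j+K}{s},\qquad d_j=(1+C_0\delta)\frac{\rho_j^2I(W_j)}{4p}.$$
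Here $K$ is such that a binomial $(s,\rho_j)$ variable is at least $m_j$ with probability at least $1-\delta$. The absolute constant $C_0$ is chosen below, and then $C_1$ is chosen so that $sd_j\le c_j+K$. For $n$ and $N/n$ large we have $p,\rho_j\le1$ and $d_j\le2$.

Fix $j$. Under the reference law $P_0$, let $Z$ have distribution $\sum_\theta\pi(\theta)Q_\theta^N$. Independently, for each slot, let $\xi_l$ be Bernoulli with parameter $p$, and let $u_l$ be drawn from $W_j$ with probability $\rho_j$ and be $0$ otherwise. For $0\le k\le s$ define
$$V_{j,k}=\sum_\theta\pi_Z(\theta)\one_{\{J(\theta,Z)=j\}}\prod_{l\le k}\big(1-\xi_lh_\theta(Z_{2l-1})h_\theta(Z_{2l})\big)\prod_{l>k}\big(1+u_lh_\theta(Z_{2l})\big).$$
This is the density, on the event $J=j$, of an experiment with pairs among the first $k$ slots and shades among the others. Let $\omega(y_0)=1-\delta$ and
$$F_{j,k}=\E_0\big[V_{j,k}\,\omega(\log V_{j,k}-a_{j,k})\big],\qquad a_{j,k}=\log(\delta/\alpha)+c_j-y_0-kd_j .$$

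When $k=0$, we can apply $\varphi_j$ if at least $m_j$ balls were viewed. Therefore
$$\E_0\big[V_{j,0};\,V_{j,0}\ge\delta e^{c_j}/\alpha\big]\ge(1-\delta)\,\E[\varphi_j;J=j]-\delta\alpha_je^{c_j}/\alpha ,$$
and summing over $j$ gives $\sum_jF_{j,0}\ge\beta-C\delta$.

{\em One replacement.} Let $V$ be $V_{j,k}$ with the factor of slot $k$ removed. Let $\mu$ be the probability on $\theta$ proportional to the terms of $V$, and $y=\log V-a_{j,k-1}$. Let $U$ consist of slot $k$ and the reserve. Both $V$ and $\mu$ are symmetric in $(Z_i)_{i\in U}$, so we may average over the choice of the balls of slot $k$ from $U$. Write $h_i=h_\theta(Z_i)$ and
$$f_i=\mu(h_i),\qquad g_{ii'}=\mu(h_ih_{i'}),\qquad R^2=\sum_{t\ge2}\frac{\big(\overline{f^t}\big)^2}{t(t-1)} .$$
The shade multiplies $V$ by $1+u_kf_i$, and $u_k$ has mean zero. By Lemma \ref{taylor} and the Cauchy--Schwarz inequality,
$$F_{j,k-1}\le\E_0V\big[\omega(y)+(1+C\delta)\,\omega'(y)\,\rho_j\sqrt{I(W_j)}\,R\big].$$
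The pair multiplies $V$ by $1-\xi_kg_{ii'}$. By \eqref{distinct}, $\overline{g_{ii'}}\le\mu(\bar h^2)$. Apply \eqref{distinct} also to the product of $t$ independent copies of $h$ drawn from $\mu$. With Jensen's inequality this gives $\overline{g_{ii'}^t}\ge(\overline{f^t})^2-1/M$, and so $\overline{\chi(-g_{ii'})}\ge R^2-1/M$. Lemma \ref{taylor} at the point $y+d_j$ now yields
$$F_{j,k}\ge\E_0V\big[\omega(y)+(1-C\delta)\,\omega'(y)\,(d_j+pR^2)-2p\,\mu(\bar h^2)-p/M\big].$$
Since $d_j+pR^2\ge2\sqrt{d_jp}\,R$, a large enough $C_0$ gives
$$F_{j,k}\ge F_{j,k-1}-p\,\E_0V\big[2\mu(\bar h^2)+1/M\big].$$

Sum over $j$. The shades integrate out and the events $J=j$ are disjoint. So the sums of $\E_0V$ and of $\E_0V\mu(\bar h^2)$ are at most $1$ and $\E\bar h^2$, respectively. In the last expectation the balls of $U$ are, given $\theta$, independent with distribution $Q_\theta$, so $\E\bar h^2\le1/M$. The total loss over all $k$ is thus at most $3sp/M\le\delta$.

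{\em The test.} Let $\Lambda=\sum_\theta\pi_Z(\theta)\prod_{l\le s}(1-\xi_lh_\theta(Z_{2l-1})h_\theta(Z_{2l}))$. This is the density of the experiment in which the slots with $\xi_l=1$ hold pairs. We have $\sum_jV_{j,s}\le\Lambda$ and $a_{j,s}\ge\log(1/\alpha)-K$. Hence, in that experiment,
$$P\big(\Lambda\ge1/(K\alpha)\big)\ge\beta-C\delta .$$
An observer with $n'=\lceil(1+\delta)sp\rceil$ pairs and $N$ single balls can assemble this experiment unless $\sum\xi_l>n'$. That event has probability at most $\delta$, and on it he accepts $H_0$. Otherwise he rejects if $\Lambda\ge1/(K\alpha)$.

To bound the size, fix the set of diameters and fill the slots with $\xi_l=1$ successively at random. The weights $\pi_Z$ do not change. By \eqref{distinct}, each new factor has conditional mean at most $1+1/M$. So $\Lambda$ has permutation mean at most $e^{n'/M}\le e$, and the conditional size is at most $eK\alpha$. \hfill$\Box$

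\section{From colour blind tests to tinted procedures}
\label{upper}
We first work in an auxiliary model with known $Q$, and return to the balls in Section \ref{return}.

\subsection{Links and probes}
Let $h$ be drawn from a prior $\mu$ on finitely many functions with values in $[-1,1]$. We do not assume that $\int h\,dQ=0$. Under the null, let $z,z',\zeta$ be independent, with $z,z'\sim Q$, and with $\zeta$ equal to $-1$ with probability $\delta$ and to $\delta/(1-\delta)$ otherwise. Then $\E_0\zeta=0$.

A {\em link} is an observation $(z,z',\zeta)$ with density $1+\zeta h(z)h(z')$ relative to the null. A {\em probe of type} $v\in[-1,1]$ is an observation $(z,\zeta)$ with density $1+\zeta vh(z)$. Thus a link with $\zeta=-1$ is a colour blind pair, and a probe is a ball seen through the distribution $W_v$ of $v\zeta$.

Define
$$\kappa(w)=\E_0\chi(\zeta w)=\sum_{i\ge2}\kappa_iw^i,\qquad\kappa_i=\frac{\E_0(-\zeta)^i}{i(i-1)}=\frac{\delta(1+O(\delta))}{i(i-1)} .$$
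The function $\kappa$ is convex and continuous, and $\kappa(w)\ge w^2/K$. Also
\begin{equation}\label{kappa}
\kappa(w)\le(1+\delta)\kappa(w')+K(w-w')^2,\qquad w,w'\in[-1,1].
\end{equation}
Indeed, near the origin $\kappa(w)\sim\kappa_2w^2$; near any other point of the diagonal $\kappa(w)\le(1+\delta)\kappa(w')$; and away from the diagonal $(w-w')^2$ is bounded below.

Put $\phi(v)=(\sqrt{\kappa_i}\,v^i)_{i\ge2}\in\ell^2$. Then $\langle\phi(v),\phi(v')\rangle=\kappa(vv')\ge0$ and $\|\phi(v)\|\le1$. For a function $f$ with $|f|\le1$, let $R_f=\int\phi(f)\,dQ$, so that
$$\|R_f\|^2=\iint\kappa(f(z)f(z'))\,dQ\,dQ,\qquad\|R_f\|\ge\sqrt{\kappa_2}\int f^2\,dQ .$$
The map $v\mapsto\phi(v)/v^2$ extends continuously to $[-1,1]$. Choose a finite set ${\cal V}$ of non-zero types, containing $1$, such that every value of this map is within $\delta\sqrt{\kappa_2}$ of its value at some point of ${\cal V}$. For $\m\in[0,\infty)^{\cal V}$ write $\Phi(\m)=\sum_vm_v\phi(v)$ and $|\m|=\sum_vm_v$. Then $|\m|\le K\|\Phi(\m)\|$. Since $R_f=\int f^2\cdot(\phi(f)/f^2)\,dQ$, for every $f$ there is $\m_f\in[0,\infty)^{\cal V}$ with
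\begin{equation}\label{approx}
\|\Phi(\m_f)-R_f\|\le\delta\|R_f\| .
\end{equation}

Given $h$, take independent infinite sequences of links and of probes of each type in ${\cal V}$. Let $Y(k,\m)$ be the log-likelihood ratio of the $\mu$-mixture, based on the first $k$ links and the first $m_v$ probes of each type $v$. Probabilities refer to $h\sim\mu$ unless stated otherwise.

\begin{lemma}\label{fluct}
Let $Y(\m)=Y(0,\m)$ and $\psi(\m)=\E Y(\m)$, and let $\one_v$ be the unit vector of type $v$.

{\rm (a)} The increments $\psi(\m+\one_v)-\psi(\m)$ are non-negative and non-decreasing in $\m$, and
$$\E\,\Var(Y(\m)\mid h)\le C\sum_vm_v\,[\psi(\m)-\psi(\m-\one_v)]\le C\psi(2\m).$$
The same holds for balls seen through any glasses.

{\rm (b)} Let $T$ be a positive function on a set ${\cal M}$ of integer vectors, with $|\m|/T(\m)$ bounded. Suppose that for each $\m\in{\cal M}$ there is $\m'\in{\cal M}$ with $\m'\ge2\m$ and $T(\m')\le AT(\m)$. Suppose also that $\eta T\ge CA$, with $C$ as in {\rm (a)}, and that $P(Y(\m)\le T(\m)\mid h)\ge\eta$ for all $\m\in{\cal M}$ and all $h$ in the support of $\mu$. Then, on ${\cal M}$,
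$$\psi(\m)\le3T(\m),\qquad\E\,\Var(Y(\m)\mid h)\le3CA\,T(\m).$$
\end{lemma}
{\bf Proof.} (a) The increment equals $\E\int\kappa(vf)\,dQ$, where $f$ is the posterior mean of $h$. It increases with the data by Jensen's inequality.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} states that a function $Y$ of independent variables has variance at most $\sum_i\E(Y-Y^{(i)})^2$, whenever $Y^{(i)}$ does not depend on the $i$-th variable. Apply it given $h$, with $Y^{(i)}$ the log-likelihood ratio without observation $i$. Then $Y-Y^{(i)}=\log(1+w)$, where $1+w$ is the predictive density of that observation given the others. The bound $(1+w)\log^2(1+w)\le C\chi(w)$ gives the first inequality. The second follows from the monotonicity of the increments.

(b) By Chebyshev's inequality, $\E(Y(\m)\mid h)\le T(\m)+\{\Var(Y(\m)\mid h)/\eta\}^{1/2}$. With (a), this gives $\psi(\m)\le T(\m)+\{C\psi(\m')/\eta\}^{1/2}$. The supremum $\Theta$ of $\psi/T$ over ${\cal M}$ is finite, because $\psi(\m)\le|\m|$. It satisfies $\Theta\le1+\sqrt\Theta$, so $\Theta\le3$. The variance bound follows from (a). \hfill$\Box$

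\subsection{Exchanging links for probes}
Let $s$ be a multiple of $\lceil\delta^{-2}\rceil$. Let ${\cal N}$ be the grid of vectors whose coordinates lie in $\{0\}\cup\{\lceil(1+\delta^2)^j\sqrt s\,\rceil:j\ge0\}$. The least point $\m^+\in{\cal N}$ with $\m^+\ge\m$ satisfies
\begin{equation}\label{round}
\|\Phi(\m^+)\|\le(1+\delta^2)\|\Phi(\m)\|+K\sqrt s .
\end{equation}
The grid is geometric and $|\m|\le K\|\Phi(\m)\|$. Therefore the following series converges, and
\begin{equation}\label{sum}
\sup_s\sum_{\m\in{\cal N}}\big(A+\|\Phi(\m)\|^2/s\big)^{-1/4}\to0\qquad\mbox{as }A\to\infty .
\end{equation}

\begin{prop}\label{exchange}
There is $\gamma_0=(1-O(\delta))/4s$ such that, with $\Gamma(\m)=\gamma_0\|\Phi(\m)\|^2$, for every $Q$ and $\mu$,
$$P\Big(Y(s,0)\le\max_{\m\in{\cal N}}\big[Y(0,\m)-\Gamma(\m)\big]+K\Big)\ge1-\delta .$$
\end{prop}

We remove the links in batches of $b=s/\lceil\delta^{-2}\rceil$, and lower the price of probes after each batch. For $k=0,b,\dots,s$ put
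$$\gamma_k=\frac1{4\,(1+(C_1+2)\delta)\,((1+\delta)s-k)},\qquad x(\m)=\|\Phi(\m)\|+K_0\sqrt s,$$
$$\Psi_k(\m)=Y(k,\m)-\gamma_k\,x(\m)^2 .$$
The absolute constant $C_1$ and the constant $K_0=K_0(\delta)$ are chosen in the next lemma. As $Y$ is bounded above by a linear function of $\m$, the maximum of $\Psi_k$ on ${\cal N}$ is attained. The lemma says that where no further probes are worth their price, the last batch of links cannot have been worth much.

\begin{lemma}\label{key}
Fix $k\ge b$ and $\m\in{\cal N}$, and put $x=x(\m)$, $r=2\gamma_kx$ and $\ell=x^2/s$. Let ${\cal E}$ be the event that $\m$ maximises $\Psi_k$ on ${\cal N}$ and
$$Y(k,\m)-Y(k-b,\m)\ge(1+C_1\delta)\,br^2 .$$
For a suitable $C_1$ and all large $K_0$, we have $P({\cal E})\le K\ell^{-1/4}$, where $K$ does not depend on $K_0$.
\end{lemma}
{\bf Proof.} Each of $br^2$, $xr$ and $sr^2$ lies between $\ell/K$ and $K\ell$. Since $\ell\ge K_0^2$, we may assume that $\ell$ exceeds any given constant depending on $\delta$. In this proof $C$ does not depend on $C_1$. Put $\eta=\ell^{-1/4}$. We discard several events of probability at most $K\eta$, and show that ${\cal E}$ cannot occur on what remains.

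\vskip 0.15cm
{\em Step 1. A large gain from the batch confines $h$ to a set on which links are informative.}
Let $D$ denote the data used in $Y(k,\m)$. Let $g_t(z,z')$ be the posterior mean of $h(z)h(z')$ given the probes in $D$ and the links preceding the $t$-th link of the last batch. Then
$$Y(k,\m)-Y(k-b,\m)=\sum_{t\le b}\log\big(1+\zeta_tg_t(z_t,z_t')\big).$$
Put ${\cal P}_h(g)=\E_h[(1+\zeta g(z,z'))^\delta-1]$, where $\E_h$ refers to a new link. Given $h$, the products of $(1+\zeta_tg_t)^\delta\exp\{-{\cal P}_h(g_t)\}$ form a supermartingale. Also ${\cal P}_h$ is concave. Let $\bar g=b^{-1}\sum_tg_t$. Outside an event of probability $\exp(-\delta^2br^2)$,
$$\delta\,[Y(k,\m)-Y(k-b,\m)]\le b\,{\cal P}_h(\bar g)+\delta^2br^2 .$$
Hence, on ${\cal E}$, the true $h$ belongs to the set
$$A=\big\{h:\ {\cal P}_h(\bar g)\ge\delta\,(1+(C_1-1)\delta)\,r^2\big\},$$
which is determined by $D$.

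For $|w|\le1$ and $w'\ge-1$ we have
$$(1+w)\big((1+w')^\delta-1\big)-\delta w'\le(1-\delta)(1+w)^{1/(1-\delta)}-1-w+\delta\le\delta(1+C\delta)\chi(w).$$
The first inequality comes from maximising over $w'$, and the second from comparing second derivatives. Let $g$ be the mean of $h(z)h(z')$ under {\em any} probability on $A$. Average the definition of $A$, and apply the last display with $w=\zeta g$ and $w'=\zeta\bar g$. As $\E_0\zeta=0$, we obtain
\begin{equation}\label{informative}
\iint\kappa(g)\,dQ\,dQ\ge(1+(C_1-C)\delta)\,r^2 .
\end{equation}

\vskip 0.15cm
{\em Step 2. Restriction of the posterior.}
From now on we condition on $D$, and write $\mu_D$ for the posterior. Let $G(\m')=Y(k,\m+\m')-Y(k,\m)$. This is the log-likelihood ratio of the unused probes under the prior $\mu_D$.

Choose integers $t_j$ such that $\m+t_j\one_1\in{\cal N}$, $x\le t_0\le Kx$ and $2t_j\le t_{j+1}\le Kt_j$. On ${\cal E}$, maximality gives $G(t_j\one_1)\le T_j:=4\gamma_kt_j^2$ for all $j$. Let
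$$S=\big\{h\in A:\ P(G(t_j\one_1)\le T_j\mid D,h)\ge\eta\ \mbox{ for all }j\big\}.$$
Then $P({\cal E},\,h\in A\setminus S)\le\eta$. Also $P(h\in S,\,\mu_D(S)<\eta)\le\eta$. So we may assume $\mu_D(S)\ge\eta$, and it suffices to bound the probability of ${\cal E}$ when $h$ is drawn from $\mu_S=\mu_D(\,\cdot\mid S)$.

Let $G^S$ be the log-likelihood ratio for this prior. Then
\begin{equation}\label{restrict}
G^S\le G+\log(1/\eta).
\end{equation}
Since $T_j\ge\ell/K$, Lemma \ref{fluct}(b) applies to $\mu_S$, with the bounds $2T_j$. It gives $\E\,G^S(t_0\one_1)\le K\ell$.

\vskip 0.15cm
{\em Step 3. A few probes make the posterior covariance small.}
Under the prior $\mu_S$, let $f_t(z)$ and $\Sigma_t(z,z')$ be the posterior mean and covariance of $h$ after $t$ new probes of type $1$. Let $q_t=\int f_t^2\,dQ$, and let $\|\Sigma_t\|$ be the norm in $L^2(Q\times Q)$. Put $b_0=\lceil\delta^2x\rceil\le t_0/2$. By the monotonicity in Lemma \ref{fluct}(a) and $\kappa(w)\ge w^2/K$,
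$$b_0\,\E q_{b_0}\le K\,\E\,G^S(t_0\one_1)\le K\ell .$$
A probe $(z',\zeta)$ changes $f_t(z)$ by $\zeta\Sigma_t(z,z')/(1+\zeta f_t(z'))$. This is a martingale increment, so
$$\E q_{t+1}-\E q_t\ge\tfrac12\,\delta\,\E\|\Sigma_t\|^2 .$$
Hence there is $t<b_0$, depending on $D$ only, with $\E\|\Sigma_t\|^2\le K\ell/b_0^2\le Kr^2/\ell$. Outside an event of probability $K\ell^{-1/2}$ we have $\|\Sigma_t\|\le\eta r$.

Write $f=f_t$, $q=q_t$, $\Sigma=\Sigma_t$ and $R=R_f$. The current posterior is supported on $A$, so \eqref{informative} holds for $g(z,z')=f(z)f(z')+\Sigma(z,z')$. By \eqref{kappa},
\begin{equation}\label{largeR}
\|R\|\ge\big(1+(C_1/2-C)\delta\big)\,r .
\end{equation}
We take $C_1$ large enough for the right side to exceed $r$.

\vskip 0.15cm
{\em Step 4. Some probes are worth more than their price.}
Let $\m'$ be the vector $\delta x\,\m_f/\|R\|$ with its coordinates rounded up. By \eqref{approx},
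$$\|\Phi(\m')\|\le(1+2\delta)\delta x,\qquad\langle\Phi(\m'),R\rangle\ge(1-2\delta)\delta x\|R\|,\qquad|\m'|\le Kx .$$
Take $m'_v$ further probes of each type $v$, and let $X$ be the sum of $\log(1+(1-\delta)\zeta vf(z))$ over them. Condition on everything observed before these probes. Since $\log(1+(1-\delta)w)\ge(1-\delta)\log(1+w)$,
$$\E X\ge(1-\delta)\sum_vm_v'\int\kappa(vf)\,dQ=(1-\delta)\langle\Phi(\m'),R\rangle .$$
Each term of $X$ is at most $K|f(z)|$ in absolute value. So $\Var(X\mid h)\le Kxq$. Moreover, $\E(X\mid h)$ is a constant plus $\int\lambda h\,dQ$, for a function $\lambda$ with $|\lambda|\le Kx|f|$. Its posterior variance is therefore at most $Kx^2q\|\Sigma\|$. As $q\le K\|R\|$,
$$\frac{\Var X}{(x\|R\|)^2}\le\frac K{x\|R\|}+\frac{K\|\Sigma\|}{\|R\|}\le K\eta .$$
By Chebyshev's inequality, $X\ge(1-4\delta)\delta x\|R\|$ outside an event of probability $K\eta$.

Continue to take probes until the grid point $\m^*=(\m+t\one_1+\m')^+$ is reached. This point was determined by $D$ and the first $t$ probes. So all the probes taken after $D$ have likelihood ratio $\exp G^S(\m^*-\m)$, while $e^X$ has mean one under the null. By \eqref{markov} and \eqref{restrict}, outside an event of probability $\eta$,
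$$Y(k,\m^*)-Y(k,\m)\ge X-2\log(1/\eta)\ge\big(1+(C_1/2-C)\delta\big)\,\delta xr-\log\ell ,$$
where we have used \eqref{largeR}. On the other hand, \eqref{round} gives $x(\m^*)\le(1+\delta+C\delta^2)x$, and so
$$\gamma_k\big(x(\m^*)^2-x^2\big)\le(1+C\delta)\,\delta xr .$$
Fix $C_1$ large, and recall that $xr\ge\ell/K$. Then $\Psi_k(\m^*)>\Psi_k(\m)$, and ${\cal E}$ does not occur. \hfill$\Box$\\

\noindent{\bf Proof of Proposition \ref{exchange}.} There are $\lceil\delta^{-2}\rceil$ values of $k\ge b$. By \eqref{sum}, we can fix $K_0$ so that, with probability at least $1-\delta$, none of the events in Lemma \ref{key} occurs. Suppose that this is so, and let $\m$ maximise $\Psi_k$. Since $\gamma_{k-b}\ge(1-\delta)\gamma_k$,
$$(\gamma_k-\gamma_{k-b})\,x^2=4\,(1+(C_1+2)\delta)\,b\,\gamma_k\gamma_{k-b}\,x^2\ge(1+C_1\delta)\,br^2>Y(k,\m)-Y(k-b,\m).$$
Thus $\max\Psi_{k-b}\ge\Psi_{k-b}(\m)\ge\max\Psi_k$. By induction,
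$$\max_{\m\in{\cal N}}\big[Y(0,\m)-\Gamma(\m)\big]\ge\max\Psi_0\ge\Psi_s(0)\ge Y(s,0)-K.\eqno\Box$$

\subsection{Choosing the probes in advance}
The maximiser in Proposition \ref{exchange} depends on the probes. We now replace it with a choice that depends only on $h$.

\begin{prop}\label{choice}
Let $a\ge K$ and $T(\m)=(1-\delta)(a+\Gamma(\m))$. Let $H$ be the set of $h$ such that
$$P\big(Y(0,\m)>T(\m)\mid h\big)>1-\delta\quad\mbox{for some }\m\in{\cal N}.$$
Then $\mu(H)\ge P(Y(s,0)\ge a+K)-2\delta$.
\end{prop}
{\bf Proof.} Let $S$ be the complement of $H$. By Proposition \ref{exchange}, it is enough to show that
\begin{equation}\label{onS}
P\big(h\in S,\ Y(0,\m)\ge a+\Gamma(\m)\mbox{ for some }\m\in{\cal N}\big)\le\delta .
\end{equation}
We may assume $\mu(S)\ge\delta$. Draw $h$ from $\mu(\,\cdot\mid S)$, and let $Y^S(\m)\le Y(0,\m)+\log(1/\delta)$ be the log-likelihood ratio for this prior. Fix $\m$ and write $T=T(\m)$.

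Given $h$, we have $Y^S(\m)\le(1+\delta/4)T$ with probability at least $\delta$. By \eqref{round}, Lemma \ref{fluct}(b) applies on ${\cal N}$, and gives $\E\,\Var(Y^S(\m)\mid h)\le KT$. Comparing $Y^S(\m)$ with a conditionally independent copy, we get
$$P\big(Y^S(\m)\ge(1+\delta/2)T\big)\le\frac{2\,\E\,\Var(Y^S(\m)\mid h)}{\delta\,(\delta T/4)^2}\le\frac KT .$$
By \eqref{markov}, $Y(0,\m)<Y^S(\m)+\delta T/2$ outside an event of probability $e^{-\delta T/2}$. Since $(1+\delta)T\le a+\Gamma(\m)$, the event $Y(0,\m)\ge a+\Gamma(\m)$ has probability at most $K/T$. For large $a$, summing over $\m$ with \eqref{sum} proves \eqref{onS}. \hfill$\Box$

\subsection{Return to the balls}
\label{return}
Choose $s$ with $(1+3\delta)n\le\delta s\le(1+4\delta)n$. For a non-zero $\m\in{\cal N}$ put
$$\bar m=\lceil(1+\delta)|\m|\rceil,\qquad W_\m=\sum_v\frac{m_v}{|\m|}\,W_v .$$
Seeing a ball through $W_\m$ amounts to taking a probe of a random type. The observer can simulate the type from the shade, since its conditional distribution does not involve the colour. Each non-zero $m_v$ is at least $\sqrt s$. So, with probability at least $1-\delta$, the $\bar m$ balls supply $m_v$ probes of every type. Moreover,
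$$|\m|^2I(W_\m)=\sum_{i\ge2}\frac{(\E_0\zeta^i)^2}{i(i-1)}\Big(\sum_vm_vv^i\Big)^2\le\delta(1+C\delta)\|\Phi(\m)\|^2 .$$
Hence, for a suitable $n^+=(1+C\delta)n$,
\begin{equation}\label{price}
c_{n^+}(\bar m,W_\m)\le(1-3\delta)\,\Gamma(\m).
\end{equation}

\noindent{\bf Proof of \eqref{second}.} Take a colour blind test of size at most $\alpha$ and average power $\beta$, based on $n$ pairs and $N$ single balls. Let $Z$ be the diameters of $N'=\lfloor(1+\eps)N\rfloor$ single balls. Given $Z$, we use the auxiliary model in which the known distribution is uniform on $\{1,\dots,N'\}$, the function is $i\mapsto h_\theta(Z_i)$, and the prior is $\pi_Z$.

Call one of the first $s$ links isolated if its two indices are distinct and occur in none of the others. The expected number of links that are not isolated is at most $4s^2/N'\le\delta^2s$. Given $\theta$ and all the indices, the isolated links are independent. Each has $\zeta=-1$ with probability $\delta$, and its two diameters then form a colour blind pair. The $N'-2s\ge N$ or more untouched balls are independent single balls. So, with probability at least $1-2\delta$, we can apply the given test to $Z$ and the links.

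If the variables $\zeta$ are instead drawn from their null distribution, this test rejects with probability at most $\alpha$. The likelihood ratio between the two situations is $\exp Y(s,0)$. Therefore
$$P\big(Y(s,0)\ge\log(\delta/\alpha)\big)\ge\beta-3\delta .$$
Put $a=\log(\delta/\alpha)-K$, with $K$ from Proposition \ref{choice}. If $a$ is too small for that proposition, then $\alpha$ is bounded below and \eqref{second} is trivial. Otherwise apply the proposition given $Z$. With probability at least $\beta-5\delta$, there is $\m\in{\cal N}$ such that
$$P\big(Y(0,\m)>T(\m)\mid\theta,Z\big)>1-\delta .$$
Let $J(\theta,Z)$ be the first such $\m$ in a fixed enumeration, and let it be arbitrary if there is none. This index is symmetric in $Z$. Such an $\m$ satisfies $T(\m)\le|\m|$, which implies $|\m|\le Ks$ and $\bar m\le N'/4$. Our list consists of the $\m\in{\cal N}$ with $T(\m)\le|\m|$.

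Probes sample the balls with replacement. Let $Y'(\m)$ be computed like $Y(0,\m)$, but omitting each probe whose index has already occurred. An omitted factor is at most $2$, and the expected number omitted is at most $|\m|^2/N'\le\delta^2T(\m)$. Hence, given $\theta$ and $Z$, we have $Y'(\m)\ge Y(0,\m)-\delta T(\m)$ with probability at least $1-\delta$.

The statistic $Y'(\m)$ uses each ball at most once. Since $Z$ is exchangeable, and $\pi_Z$ and $J$ are symmetric, it can be simulated from $Z$ and the first $\bar m$ balls seen through $W_\m$, provided that these supply enough probes. Let $\varphi_\m$ reject if they do and $Y'(\m)\ge(1-\delta)T(\m)$. Then $\E\varphi_J\ge\beta-C\delta$.

Under every null distribution, $\exp Y'(\m)$ has conditional mean one given $Z$. So $\varphi_\m$ has size at most $e^{-(1-\delta)T(\m)}$. By \eqref{price} and \eqref{sum}, the charged level with $n^+$ in place of $n$ is at most
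$$e^{-(1-2\delta)a}\sum_{\m\in{\cal N}}e^{-\delta\Gamma(\m)}\le K\alpha^{1-2\delta}.$$
This proves \eqref{second} and completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Sample sizes and optimal levels}
\label{consequences}

\subsection{Arbitrary classes}
Let ${\cal A}$ be a class of alternatives dominated by a $\sigma$-finite measure. No test has power greater than $\inf_\pi B_\pi$ throughout ${\cal A}$, where $\pi$ ranges over the finitely supported priors on ${\cal A}$. So \eqref{second} bounds the maximin power from above in terms of $\inf_\pi T_\pi$.

Conversely, the tests which have a given level conditionally on the pooled sample form a convex, weak$^*$ compact set. By the minimax theorem for finite subclasses, and then by compactness, \eqref{first} yields one test with power at least $\inf_\pi T_\pi(n,N,\alpha)-\eps$ throughout ${\cal A}$. Thus Theorem \ref{main} holds for the maximin power as well.

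The glasses used in Section \ref{return} satisfy $I(W_\m)\ge1/K$, and shades can be simulated from colours. Hence \eqref{second} remains true with true colours only, if $(1+\eps)n$ is replaced by $Kn$. Up to a constant factor in $n$, the colour blind problem is therefore governed by ordinary two-sample tests at small levels. The following bound is the simplest instance.

\begin{cor}\label{square}
Let $m(\ell)$ be the least number of single balls, with visible colours, for which some test of size at most $e^{-\ell}$ has power at least $0.95$ throughout ${\cal A}$. Let $n^*$ be the least number of unordered pairs for which some test of size at most $0.05$ has power at least $0.9$ throughout ${\cal A}$. Then, for an absolute constant $C$,
$$n^*\le C\inf_{\ell\ge3}\frac{m(\ell)^2}{\ell}\le C\,m(3)^2 .$$
\end{cor}
{\bf Proof.} Take $\eps=0.05$, and let $K\ge4$ be as in Theorem \ref{main}. Fix $\ell_0\ge K$ with $Ke^{-\ell_0/2}\le0.05$. A majority vote over independent samples gives $m(\ell_0)\le Cm(\ell)$ for all $\ell\ge3$, so we may assume $\ell\ge\ell_0$.

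Put $m=m(\ell)$. Then $m\ge\ell$, because $0.95\le2^me^{-\ell}$. With $n=\lceil m^2/\ell\rceil\ge m$, the price of $m$ true colours is at most $\ell/2$. So $T_\pi(n,\lceil Kn\rceil,e^{-\ell/2})\ge0.95$ for every $\pi$. Apply the maximin form of \eqref{first}, and obtain the single balls by breaking pairs. \hfill$\Box$

\begin{example}
{\rm Let ${\cal A}$ consist of all pairs of distributions on $d$ points, $d$ even, at total variation distance at least $\Delta$. Consider the maximum of $\sum_i\sigma_if(Z_i)$ over the $2^d$ functions $f$ with values $\pm1$. Hoeffding's inequality gives $m(\ell)\le C(d+\ell)/\Delta^2$. The choice $\ell=d+3$ yields $n^*\le Cd/\Delta^4$.

This order is exact. Let $Q$ be uniform on $\{1,\dots,d/2\}\times\{\pm1\}$, and let $h(j,t)=\Delta t\vartheta_j$ with independent random signs $\vartheta_j$. If $h'$ is an independent copy and $4n\Delta^4<d$, the second moment of the likelihood ratio is
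$$\E\Big[1+\Big(\int hh'\,dQ\Big)^2\Big]^n\le(1-4n\Delta^4/d)^{-1/2}.$$
With visible colours and small fixed $\Delta$, the sample size is of order $d^{2/3}$ \cite{CDVV14}. So squaring overstates the price here, and the infimum over $\ell$ is needed.}
\end{example}

\subsection{Classes with a symmetry}
When all alternatives look alike, one pair of glasses suffices, and \eqref{law} becomes a formula. Let ${\cal A}$ be finite, with a common $Q$. Suppose that a group of $Q$-preserving transformations permutes the functions $h$ transitively. Let $\psi(m,W)$ be the Kullback--Leibler divergence from $(Q\times W)^m$ of the uniform mixture over ${\cal A}$ of the distributions of $m$ balls seen through $W$. Put
$$D(n)=\sup_{m,W}\Big\{\psi(m,W)-\frac{m^2I(W)}{4n}\Big\}.$$
This is finite, since $\psi(m,W)\le m\sqrt{I(W)}$.

\begin{cor}\label{formula}
For every $\eps\in(0,1)$ there is $K=K(\eps)$ such that, for every such class and $n\ge K$:

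{\rm (i)} some test based on $(1+\eps)n$ unordered pairs has size at most $Ke^{-D(n)}$ and power at least $1-\eps$ throughout ${\cal A}$;

{\rm (ii)} every test based on $n$ unordered pairs, of size at most $K^{-1}e^{-(1+\eps)D((1+\eps)n)}$, has power at most $\eps$ at some member of ${\cal A}$.
\end{cor}
In particular, along any sequence of such classes, the threshold for both errors to tend to zero is the sample size at which $D$ tends to infinity, up to a factor $1+o(1)$.

\vskip 0.2cm
\noindent{\bf Proof.} Let $\pi$ be uniform. By transitivity, the log-likelihood ratios have the same distribution under every member of ${\cal A}$.

(i) We may assume $D(n)>1$. Choose $W$ which attains the supremum to within $1$, and let $m$ be the maximiser for this $W$. Write $c=c_n(m,W)$, and let $Y$ be the log-likelihood ratio of the $m$ balls. By Lemma \ref{fluct}(a) and maximality,
$$\Var Y\le Cm\,[\psi(m+1,W)-\psi(m,W)]\le Cc .$$
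So $Y\ge D(n)+c/(1+\delta)-K$ with probability at least $1-\delta$. Hence $T_\pi((1+\delta)n,N,Ke^{-D(n)})\ge1-\delta$ for large $N$. Apply \eqref{first} and Proposition \ref{singles}. The test in that proposition has the same power at every member of ${\cal A}$.

(ii) Suppose that a test of size $\alpha$ has average power greater than $\eps$. Use links and probes with the true $Q$, and with $s$ as in Section \ref{return}. With probability at least $1-\delta$, the links include $n$ pairs. So $P(Y(s,0)\ge\log(\delta/\alpha))\ge\eps-2\delta$.

For $a=\log(\delta/\alpha)-K$, the set $H$ in Proposition \ref{choice} is not empty. By transitivity, one $\m$ then satisfies $P(Y(0,\m)>T(\m))>1-\delta$. This gives a test based on $\bar m$ balls seen through $W_\m$, with size at most $e^{-T(\m)}$ and power at least $1-2\delta$. By the data processing inequality, $\psi(\bar m,W_\m)\ge(1-2\delta)T(\m)-\log2$. With \eqref{price}, we obtain $D(n^+)\ge(1-3\delta)a-1$. This contradicts the assumed bound on $\alpha$ if $\delta$ is small and $K$ is large. \hfill$\Box$

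\begin{example}
{\rm For a single alternative, $\psi(m,W)=m\iint\chi(uh)\,dW\,dQ$. The supremum is attained when $m=2n$ and $W$ is the distribution of $-h$. This gives $D(n)=n\iint\chi(-h(z)h(z'))\,dQ\,dQ$, the Kullback--Leibler divergence of $n$ pairs.

For $h=\Delta h_0$, with $h_0$ bounded and $\Delta\to0$, we get $D(n)\sim n\Delta^4\|h_0\|^4/2$, which recovers the rate $n^{-1/4}$ of \cite{ParKhm82, DK19}. True colours would give the constant $1/(4\log2)$ in place of $1/2$. The noisy glasses are thus necessary for the exact result.}
\end{example}

\begin{example}
{\rm Let $Q$ be uniform on $\{1,\dots,d\}\times\{\pm1\}$ and $h(j,t)=\Delta t\vartheta_j$, where $0<\Delta\le1$ and $\vartheta$ ranges over a subgroup of $\{\pm1\}^d$, that is, a linear code. A pair is then a noisy observation of a random product $\vartheta_j\vartheta_{j'}$. For the full group this is a sparse two-community model with independent signs, of the kind studied in \cite{CKPZ18}. Corollary \ref{formula} applies to every code and every $\Delta$. It expresses the detection threshold through noisy observations of single coordinates $\vartheta_j$.}
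\end{example}

\end{document}
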